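\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\add{{\sf add}}
\def\pop{{\sf pop}}
\def\maxsuf{{\sf maxSuf}}
\def\len{{\sf len}}
\def\link{{\sf link}}
\def\go{{\sf to}}
\def\extend{{\sf extend}}
\def\newv{{\sf newNode}}
\def\nil{{\sf nil}}

\begin{document}

\title{EERTREE in One Pass: A Short Proof of the Online Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The eertree stores all distinct palindromes of a length $n$ string with
$\sigma$ distinct symbols in $O(n)$ space and can be built online in
$O(n\log\sigma)$ time. We reprove this result with a single recursive
function, whose correctness and running time are read off one identity
between lists. The same identity leads to a construction using
$O(\log\sigma)$ time and $O(1)$ space per symbol in the worst case. This
answers a question of Rubinchik and Shur.
\end{abstract}

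\section{Introduction}

A palindrome is a string that reads the same in both directions. A string of
length $n$ may contain quadratically many occurrences of palindromes, but at
most $n$ of these palindromes are distinct \cite{DJP01}. So one can hope to
index all of them in linear space.

Manacher's algorithm \cite{Man75} finds the longest palindrome around every
center in linear time. Distinct palindromes were counted offline in
\cite{GPR10} and online, with the help of a suffix tree, in \cite{KRS13}.
Rubinchik and Shur \cite{RS} replaced these tools by the \emph{eertree}. Their
main result, on which their counting and factorization algorithms rest, is
that the eertree has size $O(n)$ and can be built online in $O(n\log\sigma)$
time. The structure was later adapted to sliding windows \cite{MWN},
double-ended queues \cite{WYZ}, and growing tries \cite{SFM}.

The proof in \cite{RS} uses two searches along suffix links for each symbol:
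one for the longest palindromic suffix and one for the target of its link. It
shows beforehand that this target is already a node, treats one-letter
palindromes separately, and pays for the searches by tracking the left ends of
the longest and the second longest palindromic suffixes. A folklore variant,
known from programming contest tutorials, keeps the two searches and tracks
depth in the tree of suffix links instead.

In Sect.~\ref{sec:main} we describe how the \emph{whole list} of palindromic
suffixes changes in one step, and turn this description into a recursion.
There is then one search and one statement to verify by induction. The
existence of the link target needs no argument, and we never track where a
search starts or stops. The symbols compared are essentially those compared in
\cite{RS}, so the gain is in the proof, not in speed. The recursion is modeled
on the failure functions of \cite{KMP77,AC75}, and the length of our list is,
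up to a constant, the depth used in the folklore argument.

Section~\ref{sec:worst} is not needed for the main result. There we use the
same list to answer a question left open in \cite[Sect.~3.2]{RS}: every single
symbol can be processed in $O(\log\sigma)$ time and $O(1)$ space. We know of
no earlier solution.

\paragraph*{Definitions and Notation.}
The input $S=S[1..n]$ is a string over an ordered alphabet and has $\sigma$
distinct symbols; $\log\sigma$ stands for $\max(1,\log_2\sigma)$. The sentinel
$S[0]$ differs from all symbols. \emph{Step} $i$ is the processing of $S[i]$.
Palindromes are nonempty unless stated otherwise, and a
\emph{suffix-palindrome} is a suffix that is a palindrome. By symmetry, a
suffix-palindrome of a palindrome is also its prefix. An integer $p\ge1$ is a
\emph{period} of $w$ if $w[x]=w[x+p]$ whenever both symbols exist. We work in
the word RAM, with symbols compared in constant time.

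\section{Building an Eertree in One Pass}\label{sec:main}

\subsection{Structure and interface}

The nodes of the eertree of $S$ are the distinct palindromes occurring in $S$
and two roots. The root $0$ is the empty string. The root $-1$ is a formal
string of length $-1$, with the convention that $cvc=c$ for $v=-1$ and any
symbol $c$. A node $v$ stores
\begin{itemize}
\item its length $\len[v]=|v|$;
\item the \emph{edges} $\go[v][c]=cvc$, for all $c$ such that $cvc$ is a
node, in a balanced search tree;
\item the \emph{suffix link} $\link[v]$, which is the longest proper
suffix-palindrome of $v$, or $0$ if $v$ is a single symbol.
\end{itemize}
For the roots, $\link[0]=-1$ and $\link[-1]=\nil$ (in \cite{RS} the last link
is a loop, which is only a matter of notation). The operation $\add(c)$
appends $c$ to the string, updates the eertree, and returns the number of new
palindromes. By the following well-known lemma, there are at most $n+2$ nodes.

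\begin{lemma}[\cite{DJP01}]\label{lem:new}
If the first occurrence of a palindrome ends at position $i$, then it is the
longest suffix-palindrome of $S[1..i]$.
\end{lemma}

\begin{proof}
Any shorter suffix-palindrome is a proper prefix of the longest one, so it
also has an occurrence ending before $i$.\qed
\end{proof}

\subsection{The list of suffix-palindromes}

Let $L_i$ list the suffix-palindromes of $S[1..i]$ from the longest to the
shortest, followed by $0$ and $-1$. In particular, $L_0=(0,-1)$. The entry
following $v$ in $L_i$ is $\link[v]$, because the suffixes of $S[1..i]$
shorter than $v$ are the proper suffixes of $v$.

Put $c=S[i]$. An entry $v$ of $L_{i-1}$ \emph{survives} step $i$ if
$S[i-1-|v|]=c$, and is \emph{dropped} otherwise. Note that $-1$ always
survives. The palindromes ending at position $i$ are exactly the strings $cvc$
for the survivors $v$, so
\begin{equation}\label{eq:list}
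L_i=\big(\,cvc \;:\; v\in L_{i-1}\text{ survives}\,\big),\ 0,\ -1.
\end{equation}
Each step appends two entries, and no list is shorter than $L_0$. Hence
\begin{equation}\label{eq:drop}
\text{at most $2n$ entries are dropped in $n$ steps.}
\end{equation}

\subsection{Construction}

\begin{proposition}[{\cite[Propositions 1 and 2]{RS}}]\label{pro:main}
The eertree of a length $n$ string has size $O(n)$ and can be built online in
$O(n\log\sigma)$ time and $O(n)$ space.
\end{proposition}

\begin{proof}
Start with the two roots and $\maxsuf=0$. In step $i$, the call $\add(c)$
stores $S[i]=c$, assigns $\maxsuf=\extend(\maxsuf)$, and returns the number of
nodes it created. Here $\newv(\ell,u)$ makes a node with length $\ell$, suffix
link $u$, and no outgoing edges.

\begin{verbatim}
node extend(v)
    if (v == nil) return 0
    if (S[i - 1 - len[v]] != c) return extend(link[v])
    if (to[v][c] is undefined)
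        to[v][c] = newNode(len[v] + 2, extend(link[v]))
    return to[v][c]
\end{verbatim}

\emph{Correctness.} Suppose that before step $i$ we have the eertree of
$S[1..i{-}1]$ and that $\maxsuf$ is the first entry of $L_{i-1}$. We claim
that for $v\in L_{i-1}$ or $v=\nil$,
\begin{quote}
$\extend(v)$ returns the first entry of $L_i$ produced in \eqref{eq:list} by
$v$ or by a later entry ($0$ if there is none), and it creates only missing
nodes, with correct lengths, incoming edges and links.
\end{quote}
Use induction from the end of the list. The claim is clear for $\nil$. A
dropped entry produces nothing, so the call is rightly passed to the next one.
A survivor $v$ produces $cvc$, which is returned. If this node is missing, the
inner call gives the entry following $cvc$ in $L_i$, and that entry is
$\link[cvc]$. The claim follows.

So $\maxsuf$ becomes the first entry of $L_i$. Since all links are correct,
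they lead from $\maxsuf$ through the whole of $L_i$. Thus every palindrome
ending at $i$ is a node, and we have the eertree of $S[1..i]$.

\emph{Complexity.} The calls of step $i$ move strictly forward in $L_{i-1}$.
Each call meets a dropped entry, or creates a node, or is the last call of its
step. By \eqref{eq:drop} and Lemma~\ref{lem:new}, there are at most $2n+n+n$
calls in total, and each spends $O(\log\sigma)$ time of its own. A new node
brings one edge and one link, and the recursion depth is $O(n)$, so the space
is $O(n)$.\qed
\end{proof}

\begin{example}
For the string $abaaba$ we have $L_6=(abaaba,aba,a,0,-1)$. Append $b$. The
first two entries are dropped, $a$ survives, and $bab$ is missing. The inner
call passes the dropped entry $0$ and returns $\go[-1][b]=b$. Thus
$\link[bab]=b$ and $L_7=(bab,b,0,-1)$.
\end{example}

\section{Making Every Call Fast}\label{sec:worst}

One step may pass $\Omega(n)$ dropped entries, as the last step for $a^{n-1}b$
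does. In \cite{RS} such entries are skipped by \emph{direct links}, which are
kept in persistent search trees at a cost of
$O(\min(\log\sigma,\log\log n))$ space per node. Shibata et al.\ \cite{SFM}
reach linear space, even for tries, but pay for colored predecessor queries.
We show that for a string, plain copying of arrays is enough.

\subsection{Counting direct links}

For a node $v\ne-1$, let $D[v]$ be the following array of \emph{records},
sorted by symbols. It contains $(a,w)$ if $w$ is the longest proper
suffix-palindrome of $v$, possibly empty, that is preceded in $v$ by $a$. The
table $D[0]$ is empty. If $|v|\ge1$ and $b$ precedes $\link[v]$ in $v$, then
$D[v]$ is a copy of $D[\link[v]]$ with the record $(b,\link[v])$ inserted in
place of the old record for $b$, if there is one. These are the direct links
of \cite{RS}.

By Lemma~\ref{lem:new}, a node created at step $t$ is the first entry of
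$L_t$. So each record $(a,w)$ of its table names a later entry $w$ of $L_t$,
preceded in $S$ by $a$, and \emph{this entry is dropped at step $t+1$ unless
$a=S[t+1]$}. This observation gives a global and a local bound. The first is
an analog of Simon's bound for string matching automata \cite{Sim94}.

\begin{lemma}\label{lem:total}
After $n$ steps, the tables contain at most $3n+2$ records in total.
\end{lemma}

\begin{proof}
Append an arbitrary symbol as $S[n+1]$. At most one record per step has
$a=S[t+1]$. The others are charged to distinct drops, and by \eqref{eq:drop}
there are at most $2(n+1)$ drops.\qed
\end{proof}

\begin{lemma}\label{lem:local}
Let a node $u$ with least period $p$ be created at step $j$, where
$j+p\le n$. Then the tables of the nodes created at steps $j,\dots,j+p-1$
contain fewer than $4p$ records in total.
\end{lemma}

\begin{proof}
A record is determined by its step $t$ and its symbol $a$. At most $p$ records
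have $a=S[t+1]$. To count the others, follow an entry through \eqref{eq:list},
from $v$ to $cvc$ and so on, and call the resulting sequence a \emph{thread}.
Each remaining record belongs to a thread that is dropped at step $t+1$.

A thread is dropped at most once. So the threads beginning with the entry $-1$
of $L_j$, or with the entries $0,-1$ of $L_{j+1},\dots,L_{j+p-1}$, give at
most $2p-1$ records. The thread of $u$ gives none, because it stays first in
the list until it is dropped.

Every other thread passes through a proper suffix-palindrome $w$ of $u$ in
$L_j$, possibly empty. As $w$ is also a prefix of $u$, the number $|u|-|w|$ is
a period of $u$ and hence is at least $p$. So the string $x$ formed by the $p$
symbols preceding $w$ lies inside $u$. For $0\le s<p$, the entry of this
thread in $L_{j+s}$, if any, is preceded by $x[p-s]$. If the thread gives a
record, then $t=j+s$ and $a=x[p-s]$ for the least $s$ with
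$x[p-s]\ne S[j+s+1]$. Thus $x$ determines the record. Since $u$ has period
$p$, it has at most $p$ distinct substrings of length $p$, and these threads
give at most $p$ records. The total is at most $p+(2p-1)+p$.\qed
\end{proof}

\subsection{Copying in the background}

We spread the copying of a table over several steps, in the spirit of Galil's
real-time algorithms \cite{Gal81}. The point is that the table of a palindrome
is not needed before this palindrome occurs again.

\begin{proposition}\label{pro:worst}
The eertree can be built online so that every call to $\add$ takes
$O(\log\sigma)$ time and $O(1)$ additional space in the worst case.
\end{proposition}

\begin{proof}
Replace the line of $\extend$ that handles a dropped entry by
\begin{verbatim}
    if (S[i - 1 - len[v]] != c)
        u = link[v]
        if (S[i - 1 - len[u]] != c)
            u = (D[u] has a record (c, w)) ? w : -1
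        return extend(u)
\end{verbatim}
This jumps from $v$ to the next survivor, so the result does not change. A
call on a survivor either creates a node, which happens at most once per step,
or ends the recursion. Hence a step makes at most four calls. With binary
search in $D[u]$, each takes $O(\log\sigma)$ time.

When a node $v$ is created, find the size of $D[v]$ by a binary search in
$D[\link[v]]$ and reserve an array of this size in a common pool. By
Lemma~\ref{lem:total}, it suffices to enlarge the pool by a constant number of
cells per step. Push the \emph{job} of filling this array onto a stack. A job
keeps $O(1)$ words of state and writes its records from left to right, in
$O(1)$ time each. At the end of every step, write four records, or fewer if
the stack becomes empty. Always serve the top job, and remove a job once it is
finished. This adds $O(\log\sigma)$ time and $O(1)$ space to a step.

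The algorithm reads only tables of the form $D[\link[v]]$ for nodes $v$
already created. So it remains to prove, by induction on $i$, that if $v$ is
created at step $i$, then the table of $u=\link[v]$ is complete before this
step. The case $u=0$ is trivial. Otherwise, let $u$ be created at step $j$ and
have least period $p$, and put $d=|v|-|u|$. Since $u$ is both a prefix and a
suffix of $v$, it has an occurrence ending at $i-d$, and $d$ is a period of
$v$ and thus of $u$. Therefore $j+p\le j+d\le i$.

Suppose that the job of $u$ is unfinished after step $j+p-1$. Then each of the
steps $j,\dots,j+p-1$ wrote four records, for this job or for jobs pushed
after it. This makes $4p$ records in the tables of nodes created at these
steps, contrary to Lemma~\ref{lem:local}.\qed
\end{proof}

\begin{remark}
Apart from one insertion into a search tree, a call to $\add$ changes $O(1)$
memory cells. If their old contents are logged, the call can be undone in
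$O(\log\sigma)$ time. So deletion of the last symbol, $\pop()$, can be
supported as well, in space linear in the current length.
\end{remark}

The table compares the worst-case costs of one call to $\add$.

\begin{center}
\begin{tabular}{l|c|c}
Method & Time & Space added\\
\hline
basic \cite{RS}, Proposition~\ref{pro:main} & $O(n)$ & $O(1)$\\
quick links \cite{RS} & $O(\log n)$ & $O(1)$\\
persistent direct links \cite{RS} & $O(\log\sigma)$ &
  $O(\min(\log\sigma,\log\log n))$\\
Proposition~\ref{pro:worst} & $O(\log\sigma)$ & $O(1)$\\
\hline
\end{tabular}
\end{center}

\section{Conclusion}

One step of the eertree construction filters the list of suffix-palindromes
and appends two entries to it. Written as a recursion, this identity gives the
algorithm and its correctness. Comparing the lengths of the lists gives the
running time. Counting dropped entries also shows that direct links take
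linear space and can be prepared in the background.

Our counts use the fact that each list has only one successor. They do not
apply to tries or to persistent eertrees, and we leave open whether the bounds
of Proposition~\ref{pro:worst} can be reached there.

\end{document}
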